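# FROBENIUS SUMMANDS ON THE QUINTIC DEL PEZZO THREEFOLD

Claude

*Autonomous unpublished manuscript*

## §0. Introduction

On a projective space in positive characteristic, the direct image of a line bundle under any iterate $F^e$ of the Frobenius morphism is a sum of line bundles. Thomsen (see [T]) showed that the same holds on smooth toric varieties. Smith and Van den Bergh (see [SV]) isolated the underlying finiteness property: a graded ring $R$ has *finite $F$-representation type* if, up to shifts, only finitely many indecomposable modules are direct summands of the modules $F^e_*R$. Coordinate rings of smooth quadrics and rings of invariants of linearly reductive groups have this property. Mallory (see [M2]) has shown that it fails for many varieties that are not Fano.

For Fano varieties very little is known. Raedschelders, Špenko and Van den Bergh (see [RSV]) proved the property for the Grassmannian $\mathrm{Gr}(2,n)$ in characteristic $p\ge\max\{n-2,3\}$, and Lyle (see [L]) has computed the multiplicities of the summands. Hara (see [Ha]) decomposed the direct images of the structure sheaf of the quintic del Pezzo surface. Mallory (see [M1]) then proved the property for that surface, using that its coordinate ring is a direct summand of the one of $\mathrm{Gr}(2,5)$. The property does not pass to hyperplane sections in general, so these results leave open the other linear sections of $\mathrm{Gr}(2,5)$.

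We settle here the three-dimensional case. We prove that, in every characteristic $p\ge5$, the coordinate ring of the quintic del Pezzo threefold has finite $F$-representation type, and that all the indecomposable summands have rank at most $18$. As far as we know, this is the first smooth variety of Picard number one with this property that is not homogeneous. We do not treat the characteristics two and three, nor the linear sections of dimension four and five.

There are three sections. The first one describes the threefold through its dense $SL_2$-orbit, and attaches graded modules to representations of the binary octahedral group with some marked subspaces. In the second one we express all the Frobenius direct images in these terms. This leads to three Dynkin quivers and to one quiver of type $\widetilde A_3$, which has infinitely many indecomposable representations. In the third section we find an identity on $SL_2$-modules that excludes all but finitely many of them, and we deduce the main theorem.

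## §1. Preliminaries

We work over an algebraically closed field $k$ of characteristic $p\ge5$. Let $G=SL_2$ and let $V=\langle x,y\rangle$ be its standard representation. Fix a primitive eighth root of unity $\zeta$ and a square root $\omega$ of $2$, and put
$$\tau(\lambda)=\begin{pmatrix}\lambda&0\\0&\lambda^{-1}\end{pmatrix},\qquad h=\frac1\omega\begin{pmatrix}1&-1\\1&1\end{pmatrix},\qquad s=h^2=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.$$
For a rational $G$-module $Q$, we write $Q_t$ for the subspace on which $\tau(\lambda)$ acts as $\lambda^t$. Thus $sQ_t=Q_{-t}$. Unless otherwise stated, $G$ acts on $k[G]$ by right translations.

The module $W=S^2V$ has an invariant symmetric bilinear form. We take a basis $w_+=x^2$, $w_0=\sqrt{-2}\,xy$, $w_-=y^2$, in which the Gram matrix is antidiagonal with entries $1$. Let $\mathfrak p\cong S^4V$ be the space of traceless self-adjoint endomorphisms of $W$. In terms of elementary matrices it has the basis
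$$a_4=e_{13},\quad a_2=e_{12}+e_{23},\quad a_0=\mathrm{diag}(1,-2,1),\quad a_{-2}=e_{21}+e_{32},\quad a_{-4}=e_{31},$$
where $a_i$ has weight $i$.

The commutator $\wedge^2\mathfrak p\to\mathfrak{so}(W)$ gives three linear equations on $\mathrm{Gr}(2,\mathfrak p)$. They define the scheme $X$ of commutative planes of $\mathfrak p$ (see [IM] for this model). It contains the planes
$$\Lambda_1=\langle a_4,a_2\rangle,\qquad\Lambda_2=\langle a_0,a_4\rangle,\qquad\Lambda_3=\langle a_0,a_4+a_{-4}\rangle.$$
The following description goes back to Mukai and Umemura (see [MU], and [IKTT] for positive characteristic). We include a proof in our coordinates.

**Lemma 1.1.** *The scheme $X$ is a smooth irreducible threefold. It is the union of the orbits $G\Lambda_1$, $G\Lambda_2$, $G\Lambda_3$, of dimensions $1$, $2$, $3$. The stabilizer $\Gamma$ of $\Lambda_3$ is reduced, and it is a binary octahedral group containing $\tau(\zeta)$ and $h$.*

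*Proof.* The commutators $[a_4,a_{-2}]=e_{12}-e_{23}$, $[a_4,a_{-4}]=e_{11}-e_{33}$ and $[a_2,a_{-4}]=e_{21}-e_{32}$ are independent. Hence $X$ is smooth of dimension three at $\Lambda_1$. This is the only plane of $\mathfrak p$ fixed by the upper triangular subgroup, so it lies in every non-empty closed $G$-stable subset of $X$. Therefore $X$ is smooth and irreducible.

The plane $\Lambda_3$ consists of the traceless operators that are diagonal in the orthogonal basis $xy,\ x^2+y^2,\ x^2-y^2$. Its stabilizer in $SO(W)$ is the reduced group, isomorphic to $S_4$, of the rotations that permute the three corresponding axes. Both $\tau(\zeta)$ and $h$ permute these axes. This proves the last assertion and shows that $G\Lambda_3$ is open.

Now let $\Lambda\in X$. If some element of $\Lambda$ has three distinct eigenvalues, its eigenvectors form an orthogonal basis, and $\Lambda\in G\Lambda_3$.

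If some element has exactly two eigenvalues, we may assume that its generalized eigenspaces are $\langle w_0\rangle$ and $\langle w_+,w_-\rangle$. Then $\Lambda\subset\langle a_0,a_4,a_{-4}\rangle$, and commutativity forces $\Lambda=\langle a_0,\alpha a_4+\beta a_{-4}\rangle$. This plane is in $G\Lambda_3$ if $\alpha\beta\ne0$, and in $G\Lambda_2$ otherwise.

In the remaining case all the elements of $\Lambda$ are nilpotent, so they kill a common vector $w\neq0$. This vector is isotropic, since otherwise $\Lambda$ would be conjugate to the non-commutative plane $\langle a_4,a_{-4}\rangle$. Then $\Lambda$ preserves the flag $\langle w\rangle\subset w^\perp$, so it belongs to the curve $G\Lambda_1$.

Finally, $G\Lambda_3$ is affine, so its complement is a divisor and $G\Lambda_2$ is a surface. $\square$

Thus $X$ is the quintic del Pezzo threefold, which is unique up to isomorphism over $k$ (see [IKTT]). Being a proper linear section of the Grassmannian, it is arithmetically Gorenstein, and its homogeneous coordinate ring is $R=\bigoplus_nH^0(X,\mathcal O_X(n))$.

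Let $\varepsilon(\gamma)=\pm1$ be the sign of the permutation that $\gamma\in\Gamma$ induces on the three axes. Then $\varepsilon(\tau(\zeta))=\varepsilon(h)=-1$, and $\Gamma$ acts by $\varepsilon$ on the Plücker vector $\varphi=a_0\wedge(a_4+a_{-4})$. We regard a section $\sigma$ of $\mathcal O_X(n)$ as a homogeneous function on the cone over $X$, and we associate to it the function $g\mapsto\sigma(g\varphi)$ on $G$.

**Lemma 1.2.** *This correspondence gives an identification*
$$R_n=\Big\{f\in\bigoplus_{w\le4n}k[G]_w\ :\ \gamma f=\varepsilon(\gamma)^nf\ \text{ for all }\gamma\in\Gamma\Big\}.\tag{1.1}$$

*Proof.* The sections $\sigma$ over $G\Lambda_3\cong G/\Gamma$ correspond to the functions $f$ with $\gamma f=\varepsilon(\gamma)^nf$. Write $f=\sum f_w$ with $f_w\in k[G]_w$. Taking $\gamma=\tau(\zeta)$, we see that only weights $w\equiv4n\pmod 8$ occur.

Consider the map $G\times\mathbb A^1\to X$ given by $(g,z)\mapsto g\langle a_0,a_4+za_{-4}\rangle$. It sends $\{z\ne0\}$ onto $G\Lambda_3$ and $\{z=0\}$ onto $G\Lambda_2$. By Lemma 1.1, $\sigma$ extends to $X$ if and only if its pull-back has no pole along $z=0$. Since $\tau(\lambda)\varphi=\lambda^4\,a_0\wedge(a_4+\lambda^{-8}a_{-4})$, this pull-back is $\sum_wz^{(4n-w)/8}f_w(g)$. $\square$

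We extend (1.1) to modules, in the spirit of Klyachko's description of toric bundles by filtered vector spaces (see [K]). For a $\Gamma$-module $E$, let $E[\ell]$ be the eigenspace of $\tau(\zeta)$ with eigenvalue $\zeta^\ell$, and let $\mathrm{pr}_\ell$ be the projection onto it.

**Definition.** A *marked module* is a finite-dimensional $\Gamma$-module $E$ together with subspaces $E^\ell\subset E[\ell]$, for $\ell\in\mathbb Z$, such that $E^\ell\subset E^{\ell+8}$, $E^\ell=0$ for $\ell\ll0$, and $E^\ell=E[\ell]$ for $\ell\gg0$. Morphisms are the $\Gamma$-linear maps preserving these subspaces. We put
$$M(E)_n=\Big\{u\in\bigoplus_wk[G]_w\otimes E^{4n-w}\ :\ \gamma u=\varepsilon(\gamma)^nu\ \text{ for all }\gamma\in\Gamma\Big\}.\tag{1.2}$$

The weights of an element of $R_m$ have the form $4m-8i$ with $i\ge0$. Hence $M(E)=\bigoplus_nM(E)_n$ is a graded $R$-module, and $M$ is an additive functor. The elements of $M(E)$ are sections of twists of the vector bundle on $G/\Gamma$ with fibre $E$. Therefore $M(E)$ has rank at most $\dim E$.

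**Example 1.3.** Let $E$ be the trivial module $k$, with $E^0=k$ and $E^{-8}=0$. Then $M(E)=R$ by Lemma 1.2.

**Definition.** A marked module is *of type $m$* if $-1\in\Gamma$ acts on it as $(-1)^m$, $E^\ell=0$ for $\ell<m$, and $E^\ell=E[\ell]$ for $\ell>m+2$. The marking then consists of two arbitrary subspaces $E^m\subset E[m]$ and $E^{m+2}\subset E[m+2]$.

**Table 1.4.** Since $p$ does not divide $|\Gamma|=48$, every $\Gamma$-module is semisimple. There are eight simple ones. In each of them the spaces $E[\ell]$ have dimension at most one, and they are non-zero for the following classes $\ell$ modulo $8$.

| $E$ | $k$ | $\varepsilon$ | $\Lambda_3$ | $S^2V$ | $S^2V\otimes\varepsilon$ | $V$ | $V\otimes\varepsilon$ | $S^3V$ |
|---|---|---|---|---|---|---|---|---|
| $\ell$ | $0$ | $4$ | $0,4$ | $0,\pm2$ | $4,\pm2$ | $\pm1$ | $\pm3$ | $\pm1,\pm3$ |

We also need the scalars by which $\mathrm{pr}_\ell\, h$ and $s$ act on some of these lines. They are computed from $hx=(x+y)/\omega$ and $hy=(y-x)/\omega$.

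| $E[\ell]$ | $k[0]$ | $\Lambda_3[0]$ | $S^2V[0]$ | $\varepsilon[4]$ | $\Lambda_3[4]$ | $(S^2V\otimes\varepsilon)[4]$ | $V[1]$ | $S^3V[1]$ |
|---|---|---|---|---|---|---|---|---|
| $\mathrm{pr}_\ell\,h$ | $1$ | $-\frac12$ | $0$ | $-1$ | $\frac12$ | $0$ | $\frac1\omega$ | $-\frac1{2\omega}$ |
| $s$ | $1$ | $1$ | $-1$ | $1$ | $1$ | $-1$ | | |

In particular, for $c\in\{0,4\}$ and any $\Gamma$-module $E$, the operator $J=(-1)^{c/4}\,\mathrm{pr}_c\,h$ on $E[c]$ satisfies
$$sJ=Js=J,\qquad 2J^2-J=\tfrac12(1+s).\tag{1.3}$$

## §2. Frobenius direct images and marked modules

We first recall what we need about Frobenius kernels. Let $q=p^e$ with $e\ge1$, and let $G_e\subset G$ be the kernel of the $e$-th Frobenius homomorphism. Its invariants in $k[G]$ are the $q$-th powers.

**Theorem 2.1.** (See [J], II.3.15, II.3.18 and II.10.2.) *The simple $G_e$-modules are the restrictions of the simple $G$-modules $L(b)$ of highest weight $b$, with $0\le b\le q-1$. The Steinberg module $L(q-1)=S^{q-1}V$ is self-dual, and it is projective and injective over $G_e$.*

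For $j\in\mathbb Z$, let $R(q,j)=\bigoplus_nR_{j+qn}$, where $r\in R$ acts as multiplication by $r^q$. This is the finitely generated graded $R$-module $\bigoplus_nH^0(X,(F^e_*\mathcal O_X(j))(n))$. Changing $j$ by a multiple of $q$ only shifts the grading. Up to shifts, $F^e_*R$ is the sum of the $R(q,j)$ with $0\le j<q$.

Under (1.1), the action of $G$ on $R$ is given by left translations. The subgroup $G_e$ fixes the $q$-th powers, so it acts $R$-linearly on $R(q,j)$. Using this action to split Frobenius direct images is a familiar device on flag varieties (see for instance [HKR]). In our case the pieces can be written down explicitly.

**Definition.** For a finite-dimensional $G$-module $Q$, the marked module $E=E(Q,q,j)$ is the additive group $Q$, on which $\alpha\in k$ acts as $\alpha^q$ and $\gamma\in\Gamma$ acts as $\varepsilon(\gamma)^j\gamma$, with the marking
$$E^\ell=\bigoplus_{\substack{t\le q\ell+4j\\ t\equiv q\ell+4j\ (8)}}Q_t.\tag{2.1}$$

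Indeed $\tau(\zeta)$ acts on $Q_t\subset E$ as multiplication by $\zeta^{t-4j}$ in $Q$. Hence $E[\ell]$ is the sum of the $Q_t$ with $t\equiv q\ell+4j\pmod8$.

**Theorem 2.2.** *There is an isomorphism of graded $R$-modules*
$$M(E(Q,q,j))\cong(Q\otimes R(q,j))^{G_e}.$$

*Proof.* Write $E=E(Q,q,j)$, and regard $Q\otimes k[G]$ as the space of morphisms $G\to Q$. The map sending $u$ to $g\mapsto g\,u(g)$ is a bijection of this space. It carries left translation on the second factor to the diagonal left action. Since $k$ is perfect, it follows that
$$\Psi:k[G]\otimes E\longrightarrow(Q\otimes k[G])^{G_e},\qquad\Psi(f\otimes v)(g)=f(g)^q\,gv,$$
is an additive bijection. It satisfies $\Psi(ru)=r^q\Psi(u)$ for $r\in k[G]$.

Now let $G$ act on the target by right translation of the second factor only. Then $\Psi(\gamma u)=\varepsilon(\gamma)^j\gamma\Psi(u)$ for $\gamma\in\Gamma$, and $\Psi$ maps $k[G]_w\otimes Q_t$ into the weight $qw+t$.

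Since $q$ is odd, $\Gamma$ acts on $u$ by $\varepsilon^n$ if and only if it acts on $\Psi(u)$ by $\varepsilon^{j+qn}$. In this case all the components of $u$ satisfy $qw+t\equiv4(j+qn)\pmod8$. By (1.1), $\Psi(u)$ then lies in $Q\otimes R_{j+qn}$ if and only if they satisfy $qw+t\le4(j+qn)$, that is,
$$t\le q(4n-w)+4j.$$
By (1.2) and (2.1), this says exactly that $u\in M(E)_n$. $\square$

Put $P_a=S^{q-1}V\otimes S^aV$ for $0\le a\le q-1$. The weights of $P_a$ have the parity of $a$, and their absolute value is at most $2q-2$.

**Theorem 2.3.** *Let $0\le j<q$. Then:*

*a) $R(q,j)$ is a direct summand of a finite direct sum of copies of the modules $M(E(P_a,q,j))$, and these are finitely generated.*

*b) For each $a$, one of $E(P_a,q,j)$ and $E(P_a,q,j-q)$ is of type $-2$, $-1$, $0$ or $1$.*

*Proof.* By Theorem 2.1, each $P_a^*$ is projective over $G_e$. If $a=q-1-b$, the module $S^aV\otimes L(b)$ has highest weight $q-1$. So the Steinberg module is one of its composition factors, and hence a $G_e$-direct summand. Thus
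$$\mathrm{Hom}_{G_e}(P_a^*,L(b))=\mathrm{Hom}_{G_e}(S^{q-1}V,\,S^aV\otimes L(b))\ne0.$$
It follows that the regular representation of the group algebra of $G_e$ is a direct summand of a finite sum of copies of the $P_a^*$. Applying $\mathrm{Hom}_{G_e}(-,R(q,j))$ and Theorem 2.2, we obtain a). Finite generation holds because $(P_a\otimes R(q,j))^{G_e}$ is a submodule of a finite sum of copies of $R(q,j)$.

For b), let $m$ be the integer with $m\equiv a\pmod2$ and $-2q<qm+4j\le0$. By (2.1) and the bound on the weights, $E(P_a,q,j)$ is of type $m$ and $E(P_a,q,j-q)$ is of type $m+4$. Since $-5\le m\le0$, this proves b). $\square$

Three of the four types cause no difficulty.

**Theorem 2.4.** *There are only finitely many indecomposable marked modules of type $-2$, $0$ or $1$, and they have dimension at most $12$.*

*Proof.* Write a marked module of type $m$ as $E=\bigoplus_\rho\rho\otimes N_\rho$, where $\rho$ runs over the simple $\Gamma$-modules of the appropriate parity. For $\ell=m,m+2$, the inclusion $E^\ell\subset E[\ell]$ amounts to a linear map $E^\ell\to N_\rho$ for each $\rho$ with $\rho[\ell]\ne0$. In this way the marked modules of type $m$ form a full subcategory, closed under direct summands, of the representations of a quiver. This quiver can be read off from Table 1.4.

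For $m=1$ it has type $A_5$:
$$N_V\longleftarrow E^1\longrightarrow N_{S^3V}\longleftarrow E^3\longrightarrow N_{V\otimes\varepsilon}.$$
For $m=0$ and $m=-2$ it consists of the isolated vertex $N_\varepsilon$ and a quiver of type $D_6$:
$$\begin{matrix}N_k&\longleftarrow&E^0&\longrightarrow&N_{S^2V}&\longleftarrow&E^{\pm2}&\longrightarrow&N_{S^2V\otimes\varepsilon}\\&&\downarrow\\&&N_{\Lambda_3}\end{matrix}$$
By Gabriel's theorem (see [G]), the indecomposable representations of a Dynkin quiver correspond bijectively to the positive roots. The highest roots give $\dim E\le2+4+2$ in the first case and $\dim E\le1+2+2\cdot3+3$ in the second. $\square$

## §3. Finiteness of the set of Frobenius summands

It remains to deal with type $-1$. Here there are infinitely many indecomposable marked modules, so we must use that ours come from $G$-modules with weights smaller than $2q$. We will show that the weights at least $q$ of such a module behave like the non-negative weights of another $G$-module, so that (1.3) can be applied to them. This is a form of the known repetition of Schur algebras under the Frobenius twist (compare [HK]), and we prove directly the version we need.

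Fix $c\in\{0,4\}$. On any rational $G$-module $Q$, let $\pi_+$ be the projection onto the sum of the $Q_t$ with $t>q$ and $t\equiv q+c\pmod8$. Let $\pi_0$ be the projection onto $Q_q$ if $c=0$, and let $\pi_0=0$ if $c=4$. Put $D=(-1)^{c/4}\omega^qh$ and
$$\Theta=8(\pi_+D\pi_+)^2+4\,\pi_+D\pi_0D\pi_+-2\,\pi_+D\pi_+-\pi_+.$$
The operator $\Theta$ commutes with all homomorphisms of $G$-modules.

**Theorem 3.1.** *If all the weights of $Q$ are smaller than $2q$, then $\Theta=0$ on $Q$.*

*Proof.* Suppose first that $Q=V^{(e)}\otimes N$, where $V^{(e)}=\langle x^q,y^q\rangle$ and the weights of $N$ have absolute value smaller than $q$. The part of $Q$ of weight at least $q$ is $x^q\otimes\bigoplus_{t\ge0}N_t$, and $hx^q=\omega^{-q}(x^q+y^q)$. We may therefore compute $\Theta$ in $N[c]$, replacing $D$ by the operator $J$ of (1.3), and $\pi_+$, $\pi_0$ by the projections onto the positive weights and the weight zero.

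Let $v\in N[c]$ have only positive weights, and write $Z=\pi_+J$. The vector $Jv$ is fixed by $s$, which exchanges positive and negative weights. Hence
$$Jv=Zv+\pi_0Jv+sZv.$$
Since $Js=J$, this gives $J^2v=2JZv+J\pi_0Jv$. Applying $\pi_+$ to the equality $2J^2v-Jv=\frac12(v+sv)$, we find
$$4Z^2v+2\pi_+J\pi_0Jv-Zv=\tfrac12v.$$
So $\Theta=0$ in this case.

Now let $Q$ be arbitrary. Take $t,t'>q$, both congruent to $q+c$ modulo $8$, a vector $v\in Q_t$, and a linear form $\xi$ on $Q$ that vanishes on all weights other than $t'$. It is enough to show that $\xi(\Theta v)=0$.

Let $f(g)=\xi(gv)$. Taking matrix coefficients with $\xi$ is a $G$-homomorphism $Q\to k[G]$, so $\xi(\Theta v)=(\Theta f)(1)$. We compute $f$ on the dense set of the matrices
$$g=\begin{pmatrix}1&0\\\beta&1\end{pmatrix}\tau(\lambda)\begin{pmatrix}1&\alpha\\0&1\end{pmatrix},\qquad g_{11}=\lambda,\quad g_{12}=\lambda\alpha,\quad g_{21}=\lambda\beta.$$
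The factor on the right sends $v$ to $\sum_i\alpha^iv_i$ with $v_i\in Q_{t+2i}$, and the factor on the left lowers weights in the same way. Hence $f$ is a linear combination of the functions
$$\alpha^i\lambda^{t+2i}\beta^{i'}=g_{11}^{(t+t')/2}\,g_{12}^{\,i}\,g_{21}^{\,i'},\qquad\text{with }\ i,i'\ge0,\quad t+2i=t'+2i'<2q.$$
These monomials have degree $t+2i<2q$, and they are divisible by $g_{11}^q$. Thus $f\in g_{11}^qN$, where $N\subset k[G]$ is the submodule spanned by the monomials of degree smaller than $q$ in the matrix entries.

The weights of $N$ have absolute value smaller than $q$, and $\langle g_{11}^q,g_{12}^q\rangle\cong V^{(e)}$. So $f$ lies in the image of the multiplication map $V^{(e)}\otimes N\to k[G]$, and $\Theta f=0$ by the first case. $\square$

To apply this result we rewrite the marked modules of type $-1$.

**Definition.** A *quadruple* $\mathcal N=(H,K,A,B)$ consists of a finite-dimensional vector space $H$, an endomorphism $K$ with $(K-1)(2K+1)=0$, and two subspaces $A,B\subset H$. Its *dual* is $(H^*,K^*,B^\perp,A^\perp)$. We call $\mathcal N$ *short* if $A\cap B=0$ and, for all $v_0,v_1,v_2\in A$,
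$$Kv_0-v_1\in B\ \text{ and }\ Kv_1-v_2\in B\quad\Longrightarrow\quad8v_2-2v_1-v_0=0.\tag{3.1}$$

A direct summand of a short quadruple is short. We write $H=H'\oplus H''$ for the decomposition into the eigenspaces of $K$ with eigenvalues $1$ and $-\frac12$.

To a marked module $E$ of type $-1$ we associate the quadruple
$$H=E[1],\qquad K=\omega\,\mathrm{pr}_1h,\qquad A=sE^{-1},\qquad B=E^1.$$
By Table 1.4, $H'$ and $H''$ are the multiplicity spaces of $V$ and $S^3V$ in $E$. The isotypic component of $V\otimes\varepsilon$ does not meet $E[\pm1]$, so it splits off from $E$ as a sum of marked modules of dimension two. The marked modules of type $-1$ without this component are thus equivalent to quadruples, and for them
$$\dim E=2\dim H'+4\dim H''.\tag{3.2}$$

**Theorem 3.2.** *Suppose that the weights of $Q$ are smaller than $2q$ and that $E(Q,q,j)$ is of type $-1$. Then its quadruple is short if $j<0$, and its dual is short if $j\ge0$.*

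*Proof.* The coefficients in (3.1) lie in the prime field, so we may check shortness with the original vector space structure of $Q$. Choose $c\equiv4j\pmod8$. By (2.1),
$$H=\bigoplus_tQ_t,\qquad A=\bigoplus_{t\ge q-4j}Q_t,\qquad B=\bigoplus_{t\le q+4j}Q_t,\tag{3.3}$$
where all sums are over $t\equiv q+c\pmod8$. Moreover, $K$ is the operator $D$ followed by the projection onto $H$.

Let $j<0$. Then $\pi_+$ is the identity on $A$, both $\pi_+$ and $\pi_0$ vanish on $B$, and $A\cap B=0$. For vectors as in (3.1) we get
$$\pi_+Dv_0=v_1,\qquad\pi_0Dv_0=0,\qquad\pi_+Dv_1=v_2.$$
Hence $8v_2-2v_1-v_0=\Theta v_0$, which is zero by Theorem 3.1.

Let $j\ge0$. Let $Q'$ be the dual space of $Q$, on which $g$ acts by $\xi\mapsto\xi\circ g^T$, where $g^T$ is the transposed matrix. Then $Q'_t=(Q_t)^*$, and $K^*$ is $(-1)^{c/4}\omega^qh^T$ followed by the projection onto $H^*\subset Q'$. We have $h^T=\tau(\zeta^2)\,h\,\tau(\zeta^2)^{-1}$, and $\tau(\zeta^2)$ acts on $H^*$ as a scalar. So we may replace $h^T$ by $h$ in this description of $K^*$.

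The subspace $B^\perp$ consists of the weights $t\ge q+4j+8$, and $A^\perp$ consists of the weights $t\le q-4j-8$. Thus the dual quadruple has the form (3.3), with $Q'$ and $-j-2$ in place of $Q$ and $j$. The preceding argument shows that it is short. $\square$

A quadruple is a representation of the quiver of type $\widetilde A_3$ with arrows from each of $A$, $B$ to each of $H'$, $H''$. Put $\delta=(1,1,1,1)$ and $\partial=\dim H-\dim A-\dim B$. We use the following standard facts about the indecomposable representations of this quiver (see [DR]).

i) The dimension vector is either a positive multiple of $\delta$, or a non-negative multiple of $\delta$ plus the characteristic vector of a proper arc of the cycle. In the second case it determines the representation. In particular, the four dimensions differ by at most one, and $|\partial|\le1$.

ii) The representation is preprojective if $\partial=1$ and regular if $\partial=0$. There are no non-zero maps from regular representations to preprojective ones.

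iii) The regular representations form an abelian category whose indecomposable objects are uniserial. These fall into tubes, with no non-zero maps between different tubes, and each tube has finitely many objects of each dimension. An indecomposable of dimension $\delta$ has no repeated regular composition factor.

**Theorem 3.3.** *There are only finitely many indecomposable short quadruples, and they satisfy $\dim H'\le3$ and $\dim H''\le3$.*

*Proof.* Let $\mathcal N$ be indecomposable and short. Since $A\cap B=0$, the number $\partial$ is the codimension of $A\oplus B$ in $H$, so it is $0$ or $1$.

Let $A_1=\{v\in A:Kv\in A\oplus B\}$, and define $Z:A_1\to A$ by $Kv-Zv\in B$. The subspace $A_2=Z^{-1}(A_1)$ has codimension at most $2\partial$ in $A$. For $v\in A_2$, condition (3.1) gives $8Z^2v=2Zv+v\in A_1$, so that $Zv\in A_2$. Thus $Z$ is an endomorphism of $A_2$ with $(2Z-1)(4Z+1)=0$. It is diagonalizable, with eigenvalues in $\{\frac12,-\frac14\}$.

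For either of these values $\mu$, consider the quadruple
$$\mathcal N_\mu=\big(k[T]/((T-1)(2T+1)),\ T,\ \langle1\rangle,\ \langle T-\mu\rangle\big).$$
It has dimension vector $\delta$, and at least three of its four arrows are non-zero. Hence it is indecomposable and regular. A morphism $\mathcal N_\mu\to\mathcal N$ is the same as a vector $v\in A$ with $Kv-\mu v\in B$. Therefore
$$A_2\cong\mathrm{Hom}(\mathcal N_{1/2},\mathcal N)\oplus\mathrm{Hom}(\mathcal N_{-1/4},\mathcal N).\tag{3.4}$$

If $\partial=1$, then $A_2=0$ by ii), and so $\dim A\le2$.

If $\partial=0$, then $A_2=A$, and each summand in (3.4) has dimension at most one. Indeed, the image of a non-zero map is a regular quotient of $\mathcal N_\mu$ with the same regular socle as $\mathcal N$. By iii) there is at most one such quotient, and its endomorphisms are scalars. Also $\mathcal N$ has at most one regular subobject of each length. So again $\dim A\le2$.

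By i), all four dimensions are at most $3$, which leaves finitely many dimension vectors. Those that are not multiples of $\delta$ determine $\mathcal N$. For the multiples of $\delta$ we have $A_2=A\ne0$, so (3.4) shows that $\mathcal N$ lies in the tube of $\mathcal N_{1/2}$ or in that of $\mathcal N_{-1/4}$. By iii) there are finitely many possibilities. $\square$

Our main result now follows.

**Theorem 3.4.** *Let $X$ be the quintic del Pezzo threefold over an algebraically closed field of characteristic $p\ge5$. Only finitely many indecomposable vector bundles are direct summands of the bundles $F^e_*\mathcal O_X(j)$ with $e\ge1$ and $0\le j<p^e$. They have rank at most $18$ and no intermediate cohomology. The homogeneous coordinate ring $R$ of $X$ has finite $F$-representation type.*

*Proof.* Let $\mathcal L$ be the set of isomorphism classes of the following indecomposable marked modules:

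- those of type $-2$, $0$ or $1$;
- the module $V\otimes\varepsilon$ of type $-1$;
- those of type $-1$ that correspond to an indecomposable short quadruple or to the dual of one.

This set does not depend on $e$ or $j$. By Theorems 2.4 and 3.3 and by (3.2), it is finite and its members have dimension at most $18$.

Fix $q=p^e$ and $0\le j<q$. By Theorems 2.3 b) and 3.2, for each $a$ one of $E(P_a,q,j)$ and $E(P_a,q,j-q)$ is a direct sum of members of $\mathcal L$. By Theorem 2.2,
$$M(E(P_a,q,j))\cong M(E(P_a,q,j-q))(1).$$
Theorem 2.3 a) then shows that $R(q,j)$ is a direct summand of a finite sum of finitely generated modules of the form $M(E)$ or $M(E)(1)$, with $E\in\mathcal L$.

By the Krull–Schmidt theorem for graded modules, every indecomposable summand of $R(q,j)$ is a summand of one of these finitely many modules. So there are finitely many such summands as $q$ and $j$ vary, and each has rank at most $18$. This proves the assertion on $R$.

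The decompositions of $R(q,j)$ correspond to those of the vector bundle $F^e_*\mathcal O_X(j)$. Finally, the summands have no intermediate cohomology because
$$H^i(X,(F^e_*\mathcal O_X(j))(n))=H^i(X,\mathcal O_X(j+qn))=0\qquad\text{for }i=1,2.\quad\square$$

**Remark.** The ring $R$ is strongly $F$-regular. Indeed, its quotient by a general linear form is the anticanonical ring of the quintic del Pezzo surface, which is a direct summand of the Plücker ring of $\mathrm{Gr}(2,5)$ (see [M1]), and strong $F$-regularity of Gorenstein rings lifts from a hyperplane section (see [HH]). A strongly $F$-regular graded ring of finite $F$-representation type has a simple ring of differential operators ([SV], Theorem 4.2.1). Hence, by Theorem 3.4, the ring of differential operators on the cone over $X$ is simple for every $p\ge5$.
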